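\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Ps}{\mathcal{P}}

\begin{document}

\title{Triangles with rational medians give integral heptagons\\ in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small Keywords: integral distances, rational medians, cross ratio, Erd\H{o}s problem\hfill MSC: 52C10, 11D09}

\begin{abstract}
\noindent
We prove by hand that there are seven points in the plane with integral distances, no three of them collinear and no four concyclic. One formula, applied to a triangle of Euler and to its triangle of medians, yields both examples that Kreisel and Kurz found by computer. It also yields infinitely many others.
\end{abstract}

\section{Introduction}

A plane point set is \emph{integral} if all its distances are integers, and it is in \emph{general position} if no line contains three of its points and no circle contains four. Erd\H{o}s asked whether seven points can have both properties, see \cite[Problem D20]{Guy}. Families with six points were constructed by Kemnitz \cite{Kem}. Kreisel and Kurz \cite{KK} answered the question with two examples, of diameters $22270$ and $66810$, and asked for an infinite family. Simmons and Noll independently found examples with integral coordinates, and more than a thousand of those are reported in \cite{KNRS}. All these heptagons came from computer searches, and checking one directly means testing $21$ distances, $35$ triples and $35$ quadruples. (The Demonstration \cite{W} builds seven points at integral distances from two parameters. Its summary does not claim general position, and we have not been able to compare its formulas with ours.)

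Here the search and the tests are replaced by six identities and one congruence argument. The point sets of Theorem~\ref{main} are those of \cite{KK}, and we arrived at the formula below by factoring the entries of their distance matrices. The underlying triangles go back to Euler \cite{Eul}, see also \cite[Chapter V]{Dic}. The proofs use no result from these sources.

Kreisel and Kurz also showed, by exhaustive search, that the minimum diameter $\dot d(2,7)$ of an integral heptagon in general position equals $22270$. We prove existence, with the sharp upper bound $\dot d(2,7)\le 22270$. We do not reprove the lower bound, which still rests on their computation.

\begin{definition}
A \textbf{triangle} is a triple of nonzero complex numbers $(u,v,w)$ with $u+v+w=0$ and $u/v\notin\mathbb{R}$. Its \textbf{six vectors} are
\[
u,\quad v,\quad w,\quad v-w,\quad w-u,\quad u-v .
\]
\end{definition}

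\noindent
These are the three sides and the three doubled medians. None of them is zero.

\begin{definition}
The point set $\Ps(u,v,w)$ consists of $0$ and
\[
P_u=2u^2,\quad P_v=2v^2,\quad P_w=2w^2,\qquad Q_u=-vw,\quad Q_v=-wu,\quad Q_w=-uv .
\]
\end{definition}

\section{Integral heptagons from triangles}

Up to sign and a permutation of $u,v,w$, every difference of two of these points is one of the following, where we have used $u+v+w=0$:
\begin{equation}\label{diff}
\begin{aligned}
P_u-0&=2u\cdot u, &\qquad P_u-P_v&=-2w(u-v), &\qquad P_u-Q_v&=u(u-v),\\
Q_u-0&=-v\cdot w, & Q_u-Q_v&=w(u-v), & P_u-Q_u&=(u-v)(u-w).
\end{aligned}
\end{equation}
Thus each difference is $\pm1$ or $\pm2$ times a product of two of the six vectors. In particular the seven points are distinct, and $\Ps(u,v,w)$ is integral whenever the six vectors have integral lengths. The same identities control general position.

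\begin{lemma}\label{geom}
If $\Ps(u,v,w)$ is not in general position, then some product of integer powers of the six vectors is real, where the exponents have sum $0$ and one of them equals $1$.
\end{lemma}

\begin{proof}
Put $S_u=\{P_u,Q_u\}$, and define $S_v,S_w$ likewise. In the factorizations (\ref{diff}), the vector $\pm(u-v)$ occurs once if both points lie in $S_u\cup S_v$, and otherwise it does not occur.

Take three collinear or four concyclic points. Between two and four of them are nonzero, so the numbers of them in $S_u,S_v,S_w$ are, in some order,
\[
(2,0,0),\quad(1,1,0),\quad(2,1,0),\quad(1,1,1),\quad(2,2,0)\quad\text{or}\quad(2,1,1).
\]
In each case two entries add up to $2$. By symmetry we may therefore assume that exactly two of the points, $z_1$ and $z_2$, lie in $S_u\cup S_v$. Call the remaining ones $z_3$ and, if present, $z_4$. The ratio of three collinear points and the cross ratio of four concyclic points are real, so
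\[
\frac{z_1-z_2}{z_1-z_3}\qquad\text{or}\qquad\frac{(z_1-z_2)(z_3-z_4)}{(z_1-z_3)(z_2-z_4)},
\]
respectively, is real. Insert (\ref{diff}) and discard the rational factor. Numerator and denominator contain equally many vectors, and $u-v$ occurs only in $z_1-z_2$.
\end{proof}

Now fix Euler's triangle with sides $68,85,87$. We write its six vectors in the form $x\sqrt{22}+y\sqrt{-91}$, of length $\sqrt{22x^2+91y^2}$:
\begin{equation}\label{table}
\begin{array}{c|rrr|rrr}
 & u & v & w & v-w & w-u & u-v\\ \hline
x & 12 & -15 & 3 & -18 & -9 & 27\\
y & 4 & 5 & -9 & 14 & -13 & -1\\
\text{length} & 68 & 85 & 87 & 158 & 131 & 127\\ \hline
p & & & 29 & 79 & 131 & 127
\end{array}
\end{equation}
Each prime $p$ in the last row divides the length in its own column. It divides none of the other five lengths, and it does not divide $22xy$ for the entries $x,y$ of its column.

\begin{lemma}\label{arith}
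For the triangle (\ref{table}), no product as in Lemma~\ref{geom} is real.
\end{lemma}

\begin{proof}
Suppose that such a product is real. Multiply all six vectors by $\sqrt{22}$. The product stays real, and the vectors become elements $22x+y\delta$ of the ring $\mathbb{Z}[\delta]$, where $\delta=\sqrt{-2002}$.

Let $m=22x+y\delta$ be one of the last four vectors, let $p$ be its prime, and suppose that its exponent is nonzero. Invert the product if this exponent is negative, and then replace each factor $1/z$ by its real multiple $\bar z$. We obtain a real number $m^eY$ with $e\ge1$, where $Y$ is a product of copies of the other five vectors and their conjugates. So $Y\bar Y$ is an integer prime to $p$.

Since $p$ divides $m\bar m=(22x)^2+2002y^2$, the residue $-22x/y$ is a square root of $-2002$ in $\mathbb{F}_p$. Sending $\delta$ to this residue defines a ring homomorphism $\varphi\colon\mathbb{Z}[\delta]\to\mathbb{F}_p$ with
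\[
\varphi(m)=0,\qquad \varphi(\bar m)=44x\ne0,\qquad \varphi(Y)\varphi(\bar Y)\ne0 .
\]
This contradicts $m^eY=\bar m^e\bar Y$. Hence the last four exponents vanish. The product is then $u/v$ or $v/u$, and neither is real.
\end{proof}

\begin{theorem}\label{main}
There are seven points in the plane with integral distances, no three on a line and no four on a circle. For the triangle (\ref{table}), the sets $\Ps(u,v,w)$ and $\Ps(v-w,\,w-u,\,u-v)$ are two examples, of diameters $22270$ and $66810$.
\end{theorem}

\begin{proof}
The six vectors of the triangle $(v-w,\,w-u,\,u-v)$ are $v-w$, $w-u$, $u-v$, $-3u$, $-3v$, $-3w$. Up to order and integer factors they are again those of (\ref{table}). So both sets are integral by (\ref{diff}), and both are in general position by Lemmas~\ref{geom} and~\ref{arith}.

If the six vectors of a triangle have lengths $a,b,c,A,B,C$, then (\ref{diff}) gives the distance matrix
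\[
\begin{pmatrix}
0&2bB&2cC&BC&2a^2&aB&aC\\
2bB&0&2aA&cB&2c^2&AB&cA\\
2cC&2aA&0&bC&2b^2&bA&AC\\
BC&cB&bC&0&bc&bB&cC\\
2a^2&2c^2&2b^2&bc&0&ab&ac\\
aB&AB&bA&bB&ab&0&aA\\
aC&cA&AC&cC&ac&aA&0
\end{pmatrix}
\]
for the points $P_u,P_w,P_v,Q_u,0,Q_w,Q_v$. Our two triangles have the lengths $(68,85,87,158,131,127)$ and $(158,131,127,204,255,261)$. In both cases the largest entry is $2bB$, which equals $22270$ and $66810$, respectively.
\end{proof}

The first list of lengths gives matrix (1) of \cite{KK}. The second gives their matrix (2), after exchanging points $3,4$ and points $6,7$. Figure~\ref{fig} shows the first set.

\begin{figure}[ht]
\centering
\begin{minipage}{6cm}
\centering
\begin{tikzpicture}[scale=0.2]
\coordinate (p1) at (3.424,8.591);
\coordinate (p2) at (5.350,-13.423);
\coordinate (p3) at (-14.346,-4.832);
\coordinate (p4) at (-3.105,-6.712);
\coordinate (p5) at (-4.068,4.295);
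\coordinate (p6) at (5.780,0);
\coordinate (p7) at (0,0);
\foreach \i in {1,...,7}{\foreach \j in {1,...,7}{\ifnum\i<\j\draw[gray] (p\i)--(p\j);\fi}}
\foreach \i in {1,...,7}{\fill (p\i) circle (0.35);}
\node[above] at (p1) {$P_u$};
\node[below] at (p2) {$P_v$};
\node[left] at (p3) {$P_w$};
\node[below] at (p4) {$Q_u$};
\node[above left] at (p5) {$Q_v$};
\node[right] at (p6) {$Q_w$};
\node[left] at (p7) {$0$};
\end{tikzpicture}
\end{minipage}
\begin{minipage}{5cm}
\small
\begin{align*}
P_u&=3424+192\,\delta\\
P_v&=5350-300\,\delta\\
P_w&=-14346-108\,\delta\\
Q_u&=-3105-150\,\delta\\
Q_v&=-4068+96\,\delta\\
Q_w&=5780
\end{align*}
\end{minipage}
\caption{The heptagon of the triangle (\ref{table}), with $\delta=\sqrt{-2002}$.}
\label{fig}
\end{figure}

Theorem~\ref{main} is now proved. The infinite family requested in \cite{KK} follows by moving the triangle along Euler's parametric family.

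\begin{theorem}
There are infinitely many pairwise non-similar integral heptagons in general position.
\end{theorem}

\begin{proof}
Put
\[
f=s^4+26s^2+9,\quad g=(s^2-3)^2,\quad h=3s^4+10s^2-9,\quad k=27+10s^2-s^4 .
\]
Expanding shows that $f^2-h^2=s^2(k^2-g^2)$ and $8h^2=(s^2-1)f^2+(9-s^2)g^2$. For $a=2h$, $b=f-sg$, $c=f+sg$ these identities give
\begin{align*}
2b^2+2c^2-a^2&=(2sk)^2,\\
2c^2+2a^2-b^2&=(sf+3g)^2,\\
2a^2+2b^2-c^2&=(sf-3g)^2 .
\end{align*}
By the parallelogram law, the left-hand sides are the squares of the doubled medians of a triangle with sides $a,b,c$.

At $s=3/2$ we have $(a,b,c)=\frac{27}{32}(68,85,87)$. For $s$ near $3/2$ we can therefore choose a triangle with sides $a,b,c$ that depends continuously on $s$ and is a multiple of (\ref{table}) at $s=3/2$. General position is an open condition, so its heptagon is in general position for all $s$ close enough to $3/2$. If $s$ is also rational, then the distances are rational by (\ref{diff}), and a dilation makes them integral.

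Finally, the ratio of distances $|P_v|/|P_w|=(b/c)^2$ is a nonconstant rational function of $s$, as its values at $0$ and $3/2$ differ. It thus takes infinitely many values on these heptagons, whereas each similarity class has only finitely many ratios of distances.
\end{proof}

\section{Open problems}

The construction explains the heptagon of diameter $22270$, but it gives no reason why a smaller one cannot exist. A proof of $\dot d(2,7)\ge22270$ without an exhaustive search would need a different idea.

By (\ref{diff}), the triangle $P_uQ_vQ_w$ has sides $aA,aB,aC$, so its area is $3a^2$ times that of the triangle $(u,v,w)$. To obtain integral coordinates from our formula we would therefore need a triangle with rational sides, medians and area, whose existence is an old question \cite[Problem D21]{Guy}. Is there some other formula that gives infinitely many non-similar examples with integral coordinates?

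The main question left in \cite{KK} is whether an integral octagon in general position exists. One may approach it by looking for eight polynomials whose differences, like those in (\ref{diff}), split into a small stock of common factors.

\end{document}
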